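\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\operatorname{opt}}

\title{Minimizing Submodular Functions over Arbitrary Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which families of subsets submodular function minimization (SFM) is tractable.
For every family, we show that the number of value queries needed is determined, up to a polynomial, by how well a better solution can be hidden from a single query.
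This holds for exact minimization of polynomially bounded integer functions, and for approximate minimization of arbitrary nonnegative functions at every ratio.
Thus the standard lower bound technique is complete, and short certificates of optimality always yield query-efficient algorithms.
We then consider running time.
We introduce the order of a family; the parity families are those of order at most one.
SFM over any family of bounded order has a polynomial-time approximation scheme, although exact minimization is NP-hard from order two on.
For a class of families closed under minors and under either switching or unions, an approximation scheme exists if and only if the order is bounded.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Throughout, $V$ is a set of $n\ge 2$ elements.
A function $f:2^V\to\mathbb{R}$ is \textit{submodular} if $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$ for every two subsets $X$ and $Y$.
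Such a function can be minimized in strongly polynomial time from an oracle for its values \cite{iff,schrijver}.
We study the restricted problem
\[
\opt(f):=\min\{f(X)\mid X\in\F\},
\]
where $\F\subseteq 2^V$ is a nonempty family.

The tractability of this problem has been studied one family at a time.
Gr\"otschel, Lov\'asz, and Schrijver \cite{gls} treated the odd sets, and Goemans and Ramakrishnan \cite{gr} treated parity families.
N\"agele, Sudakov, and Zenklusen \cite{nsz} solved the problem under congruency constraints with a constant prime-power modulus, and Mizutani \cite{mizutani} solved it over the complements of $k$-hierarchical lattices.
In the other direction, strong lower bounds on the number of queries are known for cardinality constraints \cite{sf}, covering constraints \cite{in}, and paths, matchings, and spanning trees \cite{gktw}.
This paper looks for the boundary between the two groups.
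We describe it by two parameters, one for the number of queries and one for the running time.

The first parameter comes from the known lower bounds.
Let $\N$ be either the class of all nonnegative submodular functions on $2^V$ or the class of the nondecreasing ones among them; unless stated otherwise, we mean the former.
For reals $\alpha,q\ge1$, an \textit{$(\alpha,q)$-hiding scheme} for $\F$ consists of a function $f_0\in\N$ and a random function $g\in\N$, with finitely many outcomes, such that
\[
\alpha\cdot\opt(g)<\opt(f_0)\ \text{ always},\qquad
\Pr[g(Y)\ne f_0(Y)]\le 1/q\ \text{ for every }Y\subseteq V.
\]
The scheme is \textit{$W$-bounded} if all its functions take integer values between $0$ and $W$.

\begin{example}[Cardinality constraint]
Let $\F$ consist of the sets of size $d\ge1$, and let $f_0(Y):=\min\{|Y|,d\}$.
Obtain $g$ by decreasing $f_0$ by one at a uniformly random member of $\F$.
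Then $g$ is a matroid rank function, and we have a $d$-bounded $\bigl(1,\binom nd\bigr)$-hiding scheme.
\end{example}

For the second parameter, write $[d]:=\{1,\ldots,d\}$.
A \textit{$d$-cube} is a family $\{A\cup\bigcup_{i\in I}B_i\mid I\subseteq[d]\}$, where $A,B_1,\ldots,B_d$ are pairwise disjoint and the \textit{blocks} $B_i$ are nonempty.
We say that $\F$ \textit{isolates} the cube if exactly one set of the cube belongs to $\F$, and this set is the smallest or the largest set of the cube.
The \textit{order} of $\F$ is the largest $d$ for which $\F$ isolates a $d$-cube.
If $\F$ isolates a $d$-cube, then it isolates cubes of all smaller dimensions.

\begin{example}[Parity family]
\label{ex:parity}
A family $\F$ is a \textit{parity family} if $X,Y\notin\F$ implies that $X\cup Y$ and $X\cap Y$ are both in $\F$ or both outside $\F$.
Two incomparable sets generate a $2$-cube.
Hence the parity families are exactly the families of order at most $1$.
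\end{example}

\begin{example}[Complement of a $k$-hierarchical lattice]
For such a family $\F$, Mizutani \cite{mizutani} proved that each $X\in\F$ has a subset $S$ with $|S|\le k$ such that all sets between $S$ and $X$ are in $\F$.
He also proved the symmetric statement for supersets of $X$.
Among $k+1$ blocks, one misses $S$.
Hence the order is at most $k$.
\end{example}

\begin{example}[Forbidden sums]
Give the elements weights in an abelian group, and let $\F$ consist of the sets whose total weight avoids $k$ prescribed values.
Suppose that $X\in\F$ is the smallest set of an isolated $(k+1)$-cube.
Two of the $k+1$ sets $X\cup B_1\cup\cdots\cup B_i$ have equal weight, so some nonempty union of blocks has weight zero.
Adding this union to $X$ gives a second member of $\F$ in the cube, a contradiction.
The case of the largest set is symmetric, so the order is at most $k$.
In particular, the constraint $|X|\equiv r\pmod m$ has order at most $m-1$.
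\end{example}

\begin{example}[Polynomial inequation]
\label{ex:poly}
Let $p(X):=\sum_{J\subseteq X,\,|J|\le k}c_J$ with coefficients in an abelian group, and let $\F:=\{X\mid p(X)\ne0\}$.
The alternating sum of $p$ over a $(k+1)$-cube vanishes, so $p$ cannot be nonzero at exactly one set of the cube.
Hence the order is at most $k$.
\end{example}

We prove that hiding schemes are the only obstruction to minimization with few queries, for every family.
We then prove that bounded order yields a polynomial-time approximation scheme, that it is necessary for such a scheme in natural classes of families, and that it does not suffice for exact minimization.

Section~\ref{sec:result} states these results and compares them with earlier work.
The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:app} derives some consequences.

\section{Main Results}
\label{sec:result}
In our first theorem, the algorithm knows $\F$ and is charged only for evaluating $f$.
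It may be randomized, and it must succeed with probability at least $2/3$ on every input.
An \textit{$\alpha$-approximate solution} is a set $X\in\F$ with $f(X)\le\alpha\cdot\opt(f)$.

\begin{theorem}
\label{thm:query}
Let $\F\subseteq2^V$ be any nonempty family, let $\alpha,q\ge1$, and let $\N$ be either of the two classes above.
\begin{enumerate}
\item[(a)] If $\F$ has an $(\alpha,q)$-hiding scheme, then finding an $\alpha$-approximate solution requires at least $2q/3-1$ queries, even for the functions of that scheme.
\item[(b)] If $\F$ has no $(\alpha,q)$-hiding scheme, then for every $f\in\N$ and $\varepsilon\in(0,1]$, an $(\alpha+\varepsilon)$-approximate solution can be found with $\mathrm{poly}(n,q,1/\varepsilon)$ queries.
\item[(c)] Let $W$ be a positive integer. If $\F$ has no $102n^2W$-bounded $(1,q)$-hiding scheme, then for every $f\in\N$ with values in $\{0,1,\ldots,W\}$, a minimizer over $\F$ can be found with $\mathrm{poly}(n,q,W)$ queries.
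\end{enumerate}
The polynomials do not depend on $\F$ or $\alpha$.
\end{theorem}

Part (a) is the usual indistinguishability argument \cite{sf}.
The content of the theorem is its converse, (b) and (c).
A hiding scheme involves one fixed function and one query, whereas an algorithm is adaptive and knows nothing about $f$ in advance.
Nevertheless, the best ratio attainable with polynomially many queries is, up to $\varepsilon$, the best ratio that cannot be hidden.

The largest possible $q$ is an analogue of fractional block sensitivity \cite{aaronson,gss,tal}.
For general promise problems, this quantity does not bound the query complexity.
For example, a permutation of $N$ points and a two-to-one map differ in half of their positions, but telling the two kinds of maps apart takes $\Omega(\sqrt N)$ queries.
Our proof uses that $\N$ is convex and contains a function with large slack in every nontrivial submodular inequality.
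The closest result known to us is Feldman's characterization of statistical query complexity \cite{feldman}, which also combines minimax duality with multiplicative weights.
There the weights reconstruct the unknown input.
A submodular function cannot be reconstructed from few queries, even approximately \cite{ghim}, and our weights live on $\F$ instead.

We next turn to algorithms that run in polynomial time and see $\F$ only through a membership oracle.
For disjoint $S,T\subseteq V$, let $[S,T]$ be the lattice of sets that contain $S$ and are disjoint from $T$.
Let $\mu(S,T)$ be the minimum of $f$ over $[S,T]$.
The minimizers are closed under union and intersection, so there is a smallest one $M^-(S,T)$ and a largest one $M^+(S,T)$.
Both can be computed in polynomial time.
We write $S+v$ for $S\cup\{v\}$.
For pairwise disjoint $S,T,U\subseteq V$, define
\[
C(S,T,U):=M^+(S,T)\cap\bigcap_{u\in U}M^+(S,T+u).
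\]
Finally, let $f_{\min}:=\mu(\emptyset,\emptyset)$ and $\Delta:=\opt(f)-f_{\min}$.

\begin{theorem}
\label{thm:structure}
Let $\F$ be a nonempty family of order at most $k$, where $k\ge1$, and let $f$ be submodular.
For every integer $j\ge0$, there are pairwise disjoint sets $S,T,U$ with $|S|\le j+k$, $|T|\le j$, and $|U|\le k$ such that $C(S,T,U)\in\F$ and
\[
f(C(S,T,U))\le\opt(f)+2(k^2-1)e^{-j/k}\Delta .
\]
\end{theorem}

For $k=1$ the error vanishes, which recovers the tractability of parity families.
In general, enumerating the triples gives the following.

\begin{theorem}
\label{thm:algorithm}
Let $\F$ be a nonempty family of order at most $k$, where $k\ge1$, given by a membership oracle.
Let $f:2^V\to\mathbb{Z}$ be submodular and let $\varepsilon\in(0,1]$.
A set $X\in\F$ with $f(X)\le\opt(f)+\varepsilon\Delta$ can be found deterministically in $n^{O(k\log(2k/\varepsilon))}$ time.
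A minimizer over $\F$ can be found in $n^{O(k\log(k(\Delta+2)))}$ time.
\end{theorem}

If $f$ is nonnegative, then $\Delta\le\opt(f)$, so this is a polynomial-time approximation scheme for fixed $k$.

Bounded order is also necessary, in the following sense.
A \textit{minor} of $\F$ is a family of the form $\{I\subseteq V'\mid A\cup\bigcup_{i\in I}B_i\in\F\}$, where $A$ and the sets $B_i$ $(i\in V')$ are pairwise disjoint, possibly empty, subsets of $V$.
Thus minors arise by fixing elements, merging elements, and adding irrelevant ones.
A \textit{switching} of $\F$ is a family $\{X\triangle D\mid X\in\F\}$ with $D\subseteq V$.

\begin{theorem}
\label{thm:dichotomy}
Let $\mathcal{C}$ be a class of families that is closed under minors, and is closed under switching or under unions of families on the same ground set.
Consider minimizing a nonnegative submodular function over a nonempty member of $\mathcal{C}$ given by a membership oracle.
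If the orders of the members of $\mathcal{C}$ are bounded, then there is a deterministic polynomial-time approximation scheme.
Otherwise, no randomized algorithm with polynomially many oracle calls attains a ratio of $o(\sqrt{n/\log n})$.
\end{theorem}

The exact algorithms of \cite{gr,mizutani,nsz} rest on the existence of sets $S,T$ of constant size such that an optimal solution minimizes $f$ over $[S,T]$.
Theorem~\ref{thm:structure} follows their enumeration approach.
It differs in that $S$ and $T$ only reduce the error geometrically, and in that the output is an intersection of several minimizers.
Our last theorem shows that an exact result is impossible at this level of generality.

\begin{theorem}
\label{thm:hard}
Minimizing the sum of a modular function and a directed cut function over a family of order at most $2$, with a polynomial-time membership test, is NP-hard.
Moreover, for every $N\ge2$ there is a family of order at most $2$ on $n=2N^2$ elements over which exact SFM requires $\Omega(2^N)$ queries.
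\end{theorem}

\section{Proofs}
\label{sec:proof}
We prove the theorems in the order in which they were stated.
Two of the proofs use the function $s(Y):=2|Y|(2n-|Y|)$, whose values lie in $[0,2n^2]$.

\begin{lemma}
\label{lem:slack}
Let $h$ be submodular, and suppose that $|h'(Y)-h(Y)|\le c$ for all $Y\subseteq V$.
Then $h'+cs$ is submodular.
If $h$ is nondecreasing, then so is $h'+cs$.
\end{lemma}
\begin{proof}
We have $s(X)+s(Y)-s(X\cup Y)-s(X\cap Y)=4|X\setminus Y||Y\setminus X|$.
This is at least $4$ for incomparable $X$ and $Y$, which absorbs the four errors.
For comparable sets there is nothing to prove.
Also, $s(Y+v)-s(Y)\ge2$ for $v\notin Y$, which absorbs two errors.
\end{proof}

\subsection{The number of queries}
Let $\N_1:=\{f\in\N\mid f\le1\}$, which is a compact convex set.
Fix $\alpha,q\ge1$ and $\eta\in(0,1]$, and put
\[
\delta:=\frac{\eta}{12\alpha n^2},\qquad K:=\frac{2q}{\eta\delta}.
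\]
In Lemmas~\ref{lem:robust}--\ref{lem:additive} we assume that
\begin{equation}
\label{eq:assume}
\F\text{ has no }(17\alpha n^2/\eta)\text{-bounded }(\alpha,q)\text{-hiding scheme.}
\end{equation}
The plan is as follows.
We first strengthen \eqref{eq:assume} to a quantitative inequality.
By duality, this gives lower bounds on $f(X)$, for all $X\in\F$ at once, that can be estimated from one common sample of queries.
Multiplicative weights then combine these bounds.
For a distribution $p$ on $\F$, the symbol $\E_p$ denotes the expectation over $X$ drawn from $p$.

\begin{lemma}
\label{lem:robust}
For every distribution $p$ on $\F$ and all functions $f\in\N_1$ and $g_X\in\N_1$ $(X\in\F)$,
\[
\opt(f)\le\alpha\,\E_p[g_X(X)]+\eta+K\max_{Y\subseteq V}\E_p|g_X(Y)-f(Y)| .
\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails, and let $\beta$ denote the maximum on its right-hand side.
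Since $\opt(f)\le1$, we have $\beta<1/K$.
Let $\Gamma$ be the family of $X\in\F$ with $\alpha g_X(X)<\opt(f)-\eta/2$.
Then
\[
(1-p(\Gamma))(\opt(f)-\eta/2)\le\alpha\,\E_p[g_X(X)]<\opt(f)-\eta ,
\]
which gives $p(\Gamma)>\eta/2$.

We now make $g_X$ agree with $f$ wherever the two are close.
Define
\[
h_X(Y):=
\begin{cases}
\lceil f(Y)/\delta\rceil&\text{if }|g_X(Y)-f(Y)|\le\delta,\\
\lceil g_X(Y)/\delta\rceil&\text{otherwise.}
\end{cases}
\]
Let $f_0:=\lceil f/\delta\rceil+2s$.
Let $g:=h_X+2s$, where $X$ is drawn from $p$ conditioned on $\Gamma$.
The function $h_X$ is within $2$ of $g_X/\delta$, and $\lceil f/\delta\rceil$ is within $2$ of $f/\delta$.
Hence $f_0,g\in\N$ by Lemma~\ref{lem:slack}.
Their values are integers not exceeding $1/\delta+1+4n^2\le17\alpha n^2/\eta$.
For $X\in\Gamma$,
\[
\alpha\cdot\opt(g)\le\alpha\Bigl(\frac{g_X(X)}{\delta}+6n^2\Bigr)
=\frac{\alpha g_X(X)+\eta/2}{\delta}<\frac{\opt(f)}{\delta}\le\opt(f_0).
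\]
Finally, $g(Y)\ne f_0(Y)$ requires $|g_X(Y)-f(Y)|>\delta$.
By Markov's inequality, this has conditional probability at most $\beta/(\delta\,p(\Gamma))<2/(K\delta\eta)=1/q$.
Thus $f_0$ and $g$ contradict \eqref{eq:assume}.
\end{proof}

\begin{lemma}
\label{lem:linear}
For every distribution $p$ on $\F$, there are a distribution $P$ on $\F$, a distribution $\pi$ on $2^V$, and affine functionals
\[
\ell_X(f)=c_X+\sum_{Y\subseteq V}a_X(Y)f(Y)\qquad(X\in\F)
\]
with $|c_X|\le K$ and $|a_X(Y)|\le K\pi(Y)$, such that every $f\in\N_1$ satisfies
\begin{equation}
\label{eq:linear}
\ell_X(f)\le\alpha f(X)\ \text{ for all }X\in\F,\qquad
\E_P[f(X)]\le\E_p[\ell_X(f)]+\eta .
\end{equation}
\end{lemma}
\begin{proof}
Consider the following zero-sum game.
The maximizer chooses a distribution $P$ on $\F$ and numbers $a_X(Y)$ with $\sum_Y\max_X|a_X(Y)|\le K$.
The minimizer chooses $f\in\N_1$ and $g_X\in\N_1$ for each $X\in\F$.
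The payoff is
\[
\Phi:=\E_p\Bigl[\alpha g_X(X)+\sum_Ya_X(Y)\bigl(f(Y)-g_X(Y)\bigr)\Bigr]-\E_P[f(X)].
\]
Both strategy sets are compact and convex, and $\Phi$ is affine in each player's strategy.
Against a fixed strategy of the minimizer, the best payoff is
\[
\alpha\,\E_p[g_X(X)]+K\max_Y\E_p|f(Y)-g_X(Y)|-\opt(f),
\]
which is at least $-\eta$ by Lemma~\ref{lem:robust}.
By the minimax theorem, a single pair $(P,a)$ guarantees $\Phi\ge-\eta$.

Choose a distribution $\pi$ with $K\pi(Y)\ge\max_X|a_X(Y)|$ for all $Y$, and let
\[
c_X:=\min_{g\in\N_1}\Bigl(\alpha g(X)-\sum_Ya_X(Y)g(Y)\Bigr).
\]
Since $0\in\N_1$, we have $-K\le c_X\le0$.
Taking $g=f$ in this minimum gives the first inequality of \eqref{eq:linear}.
Taking each $g_X$ to attain the minimum turns $\Phi\ge-\eta$ into the second.
\end{proof}

The objects in Lemma~\ref{lem:linear} do not depend on $f$, so choosing them costs no queries.

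\begin{lemma}
\label{lem:additive}
For $f\in\N_1$, a set $X\in\F$ with $f(X)\le\alpha\cdot\opt(f)+5\eta$ can be found with $\mathrm{poly}(n,q,\alpha,1/\eta)$ queries.
\end{lemma}
\begin{proof}
We run the multiplicative weights algorithm for $L:=\lceil8nK^2/\eta^2\rceil$ rounds, with one expert for each member of $\F$.
In round $t$ it proposes a distribution $p_t$ on $\F$ and receives losses $\lambda^t_X\in[-2K,2K]$.
Its standard guarantee \cite[Theorem 2.2]{cl} is that, for any such losses and every $X^*\in\F$,
\begin{equation}
\label{eq:regret}
\frac1L\sum_{t=1}^L\E_{p_t}[\lambda^t_X]\le\frac1L\sum_{t=1}^L\lambda^t_{X^*}+4K\sqrt{\frac{\ln|\F|}{2L}}
\le\frac1L\sum_{t=1}^L\lambda^t_{X^*}+\eta .
\end{equation}
To define the losses, apply Lemma~\ref{lem:linear} to $p_t$ and obtain $P_t$, $\pi_t$, and $\ell^t_X$, with coefficients $c_X^t$ and $a_X^t$.
Draw $m:=\lceil2K^2\eta^{-2}\ln(20L\,2^n)\rceil$ independent sets $Y_1,\ldots,Y_m$ from $\pi_t$, query their values, and let
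\[
\lambda^t_X:=c^t_X+\frac1m\sum_{i=1}^m\frac{a^t_X(Y_i)}{\pi_t(Y_i)}f(Y_i).
\]
Each summand lies in $[-K,K]$, and $\lambda^t_X$ has expectation $\ell^t_X(f)$ given the earlier rounds.
By Hoeffding's inequality and a union bound, with probability at least $9/10$ we have $|\lambda^t_X-\ell^t_X(f)|\le\eta$ for all $t$ and all $X\in\F$.
In that case, \eqref{eq:linear} and \eqref{eq:regret}, with $X^*$ a minimizer over $\F$, give
\[
\frac1L\sum_t\E_{P_t}[f(X)]
\le\frac1L\sum_t\E_{p_t}[\lambda^t_X]+2\eta
\le\frac1L\sum_t\ell^t_{X^*}(f)+4\eta
\le\alpha\cdot\opt(f)+4\eta .
\]
So some $P_t$ has mean value at most $\alpha\cdot\opt(f)+4\eta$.
As $0\le f\le1$, Markov's inequality shows that a sample from $P_t$ exceeds this mean by more than $\eta$ with probability at most $1/(1+\eta)\le1-\eta/2$.
We draw $\lceil6/\eta\rceil$ samples from each $P_t$, query them, and return the best.
The total failure probability is at most $1/10+e^{-3}<1/3$.
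\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
(a) Fix the random bits of an algorithm that makes at most $t$ queries, and run it on $f_0$.
With probability at least $1-(t+1)/q$, the function $g$ agrees with $f_0$ on the queried sets and on the output $X$.
The algorithm then outputs $X$ on $g$ too.
This is a failure, because either $X\notin\F$ or $g(X)=f_0(X)\ge\opt(f_0)>\alpha\cdot\opt(g)$.
Hence $(t+1)/q\ge2/3$.

(c) Apply Lemma~\ref{lem:additive} to $f/W$ with $\alpha=1$ and $\eta=1/(6W)$.
The output has value at most $\opt(f)+5/6$, so it is optimal.

(b) We first find an $n^2$-approximate solution, by the argument of Devanur et al.\ \cite{ddsss}.
Let $\mathcal{A}$ consist of $\emptyset$, $V$, and the sets $M^+(\{u\},\{v\})$ for $u\ne v$.
Let $\mathcal{G}_\theta$ be the family of unions of at most $n$ sets, each of which is an intersection of at most $n$ members of $\mathcal{A}$ of value at most $\theta$.
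Empty unions and empty intersections are not allowed here.
For nonnegative $f$, both $f(X\cup Y)$ and $f(X\cap Y)$ are at most $f(X)+f(Y)$.
Hence $f\le n^2\theta$ on $\mathcal{G}_\theta$.
Every $X$ belongs to $\mathcal{G}_{f(X)}$, since $X=\bigcup_{u\in X}\bigcap_{v\notin X}M^+(\{u\},\{v\})$ for $X\ne\emptyset,V$.
Take the least $\theta$ for which $\mathcal{G}_\theta$ meets $\F$, and choose $X_0\in\mathcal{G}_\theta\cap\F$.
This needs no further queries, and $f(X_0)\le n^2\opt(f)$.
If $f(X_0)=0$ or $\alpha\ge n^2$, we return $X_0$.

Otherwise, let $c:=2n^2f(X_0)$ and
\[
\tilde f(Y):=\min_{Y'\subseteq V}\bigl(f(Y')+c\,|Y\triangle Y'|\bigr).
\]
The expression being minimized is submodular in the pair $(Y,Y')$.
Hence $\tilde f$ is submodular, and it can be evaluated with polynomially many queries.
If $f$ is nondecreasing, then so is $\tilde f$: when $Y$ shrinks, replace $Y'$ by its intersection with $Y$.
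We have $0\le\tilde f\le f$, and $\tilde f(Y)<c$ implies $\tilde f(Y)=f(Y)$.
Thus $\opt(\tilde f)=\opt(f)$.
Moreover, $\tilde f\le f(X_0)+cn\le B$, where $B:=3n^3f(X_0)\le3n^5\opt(f)$.

Apply Lemma~\ref{lem:additive} to $\tilde f/B\in\N_1$ with $\eta=\varepsilon/(15n^5)$.
It returns $X\in\F$ with $\tilde f(X)\le(\alpha+\varepsilon)\opt(f)<c$.
Hence $f(X)=\tilde f(X)$, and $X$ is $(\alpha+\varepsilon)$-approximate.
\end{proof}

\subsection{Families of bounded order}
Let $\F$ have order at most $k\ge1$, let $f$ be submodular, and write $\overline X:=V\setminus X$.
The next lemma is the only place where the order is used.

\begin{lemma}
\label{lem:down}
Let $X\in\F$ and $S\subseteq X$.
There is a set $R\subseteq X\setminus S$ with $|R|\le k$ such that
\[
Y:=M^-(S,\overline X)\cup\bigcup_{v\in R}M^-(S+v,\overline X)
\]
belongs to $\F$ and satisfies
\begin{equation}
\label{eq:down}
f(Y)-\mu(S,\overline X)\le\sum_{v\in R}\bigl(\mu(S+v,\overline X)-\mu(S,\overline X)\bigr).
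\end{equation}
Moreover, $f(Z\cup Y)\le f(Z)$ for every $Z\subseteq V$ that contains $S\cup R$.
\end{lemma}
\begin{proof}
For $A\subseteq X$, put $Z(A):=M^-(A,\overline X)$.
We record two facts.
First,
\begin{equation}
\label{eq:absorb}
A\subseteq Z\subseteq V\quad\Longrightarrow\quad f(Z\cup Z(A))\le f(Z),
\end{equation}
by submodularity and because $f(Z\cap Z(A))\ge f(Z(A))$.
Second, $A\subseteq Z(A')$ implies $Z(A)\subseteq Z(A')$.
Indeed, $f(Z(A)\cup Z(A'))\ge f(Z(A'))$ gives $f(Z(A)\cap Z(A'))\le f(Z(A))$, and $Z(A)$ is the smallest minimizer.

Write $Z_0:=Z(S)$ and $Z_v:=Z(S+v)$ for $v\in X$.
By the second fact, $Z_0\subseteq Z_v$, and $u\in Z_v$ implies $Z_u\subseteq Z_v$.
Also, $Z_v=Z_0$ if and only if $v\in Z_0$.
Call a set $Y$ \textit{closed} if $Z_0\subseteq Y\subseteq X$ and $Z_v\subseteq Y$ for all $v\in Y$.
The set $X$ is closed, so there is an inclusion-minimal closed set $Y\in\F$.

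Let $Z_{v_1},\ldots,Z_{v_t}$ be the distinct maximal members of $\{Z_v\mid v\in Y\setminus Z_0\}$, and let $R:=\{v_1,\ldots,v_t\}$.
Then $Y=Z_0\cup Z_{v_1}\cup\cdots\cup Z_{v_t}$.
The sets $B_i:=\{u\in Y\mid Z_u=Z_{v_i}\}$ are nonempty, pairwise disjoint, and disjoint from $Z_0$.
If $v\in Y$ and $Z_v$ meets $B_i$, then $Z_{v_i}\subseteq Z_v$, and so $v\in B_i$ by maximality.
Therefore, removing any of the sets $B_i$ from $Y$ leaves a closed set.
By the minimality of $Y$, the family $\F$ isolates the $t$-cube with blocks $B_1,\ldots,B_t$ and largest set $Y$.
Hence $t\le k$.

Now build $Y$ from $Z_0$ by adding the sets $Z_{v_i}$ one at a time.
The intersection of $Z_{v_i}$ with the current set lies in $[S,\overline X]$.
So, by submodularity, the value grows by at most $f(Z_{v_i})-\mu(S,\overline X)$.
This proves \eqref{eq:down}.
The last assertion follows by applying \eqref{eq:absorb} to $S,S+v_1,\ldots,S+v_t$ in turn.
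\end{proof}

The family $\{\overline X\mid X\in\F\}$ has the same order as $\F$, and $X\mapsto f(\overline X)$ is submodular.
Applying Lemma~\ref{lem:down} to them gives the following.

\begin{lemma}
\label{lem:up}
Let $X\in\F$ and $T\subseteq\overline X$.
There is a set $U\subseteq\overline X\setminus T$ with $|U|\le k$ such that $C(X,T,U)\in\F$ and
\[
f(C(X,T,U))-\mu(X,T)\le\sum_{u\in U}\bigl(\mu(X,T+u)-\mu(X,T)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $X^*$ be a minimizer of $f$ over $\F$.
We first find a lattice $[S_0,T]$ on which $X^*$ is nearly optimal, and then round within that lattice.

For $S\subseteq X^*$, let $d(S):=\opt(f)-\mu(S,\overline{X^*})\ge0$.
Note that $d(\emptyset)\le\Delta$.
The set given by Lemma~\ref{lem:down} for $X^*$ and $S$ has value at least $\opt(f)$.
So \eqref{eq:down} yields
\[
d(S)\le\sum_{v\in R}\bigl(d(S)-d(S+v)\bigr).
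\]
Hence, if $d(S)>0$, some $v\in X^*$ satisfies $d(S+v)\le(1-1/k)\,d(S)$.
After at most $j$ steps we obtain $S_0\subseteq X^*$ with $|S_0|\le j$ and $\mu(S_0,\overline{X^*})\ge\opt(f)-e^{-j/k}\Delta$.
In the same way, Lemma~\ref{lem:up} gives $T\subseteq\overline{X^*}$ with $|T|\le j$ and $\mu(X^*,T)\ge\opt(f)-e^{-j/k}\Delta$.
Every $Z\in[S_0,T]$ satisfies $f(Z)\ge f(Z\cap X^*)+f(Z\cup X^*)-f(X^*)$.
Therefore $\mu_0:=\mu(S_0,T)$ satisfies
\begin{equation}
\label{eq:pin}
\opt(f)-\mu_0\le2e^{-j/k}\Delta .
\end{equation}

Apply Lemma~\ref{lem:down} to $X^*$ and $S_0$, obtaining $R$ and $Y\in\F$, and let $S:=S_0\cup R\subseteq Y$.
Put $\mu_1:=\mu(S_0,\overline{X^*})\ge\mu_0$.
Since $\mu(S_0+v,\overline{X^*})\le\opt(f)$ for $v\in R$, inequality \eqref{eq:down} gives
\[
f(Y)-\mu_0\le(\mu_1-\mu_0)+k(\opt(f)-\mu_1)\le k(\opt(f)-\mu_0).
\]
Next apply Lemma~\ref{lem:up} to $Y$ and $T$, obtaining $U$ with $C(Y,T,U)\in\F$.
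We have $\mu(Y,T)\ge\mu_0$, and $\mu(Y,T+u)\le f(Y)$ for $u\in U$.
The same calculation then gives
\[
f(C(Y,T,U))-\mu_0\le k(f(Y)-\mu_0)\le k^2(\opt(f)-\mu_0).
\]
By \eqref{eq:pin}, the set $C(Y,T,U)$ meets the bound of the theorem.

It remains to show that $C(Y,T,U)=C(S,T,U)$.
Let $T'\subseteq\overline Y$ and $M:=M^+(S,T')$.
By the last assertion of Lemma~\ref{lem:down}, $f(M\cup Y)\le f(M)$.
Since $M\cup Y\in[S,T']$ and $M$ is the largest minimizer, $Y\subseteq M$.
Hence $M^+(S,T')=M^+(Y,T')$.
Taking $T'=T$ and $T'=T+u$ for $u\in U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $j:=\lceil k\ln(2k^2/\varepsilon)\rceil$.
Compute $C(S,T,U)$ for each of the at most $(n+1)^{2j+2k}$ triples allowed by Theorem~\ref{thm:structure}, and return the best of these sets that belongs to $\F$.
Its value is at most $\opt(f)+\varepsilon\Delta$.
For the exact problem, a run with $\varepsilon=1$ gives a number $\Delta'$ with $\Delta\le\Delta'\le2\Delta$.
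A second run with $\varepsilon=1/(\Delta'+1)$ has error less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The bounded case follows from Theorem~\ref{thm:algorithm}, so assume that the orders are unbounded.
An isolated $d$-cube gives the minor $\{[d]\}$ or $\{\emptyset\}$ on the ground set $[d]$.
One of the two occurs in $\mathcal{C}$ for infinitely many $d$, and hence for all $d$.

If $\mathcal{C}$ is closed under switching, then it contains $\{D\}$ for every $D\subseteq V$.
For a uniformly random $D$, an algorithm making $t$ membership queries outputs $D$ with probability at most $(t+1)/2^n$.
So it cannot even find a feasible set.

Suppose that $\mathcal{C}$ is closed under unions.
Adding irrelevant elements shows that it contains all the families $\{X\mid D\subseteq X\}$, or all the families $\{X\mid D\subseteq\overline X\}$.
Taking the union over $|D|=d$, it contains all the families $\{X\mid|X|\ge d\}$, or all the families $\{X\mid|\overline X|\ge d\}$.
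Svitkina and Fleischer \cite{sf} proved that minimizing a nonnegative submodular function subject to $|X|\ge d$ cannot be approximated within $o(\sqrt{n/\log n})$ by a randomized algorithm with polynomially many queries.
The other case reduces to this one by passing to $X\mapsto f(\overline X)$.
\end{proof}

\subsection{Hardness at order two}
Let $G$ be a graph whose vertex set is partitioned into nonempty independent sets $A_1,\ldots,A_N$.
The ground set $V$ consists of the vertices and the edges of $G$.
A vertex in $A_i$ has \textit{level} $i$, and the level of an edge is the larger of the levels of its ends.
Let $Y_{\le i}$ be the set of elements of $Y$ of level at most $i$.
An \textit{$i$-clique} consists of one vertex from each of $A_1,\ldots,A_i$ and all $\binom i2$ edges between these vertices.
The empty set is the $0$-clique.
A set is a \textit{subgraph} if it contains both ends of each of its edges.

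Let $j(Y)$ be the largest $j\in[N]$ such that $Y_{\le j-1}$ is a $(j-1)$-clique, and define
\[
\F_G:=\{Y\subseteq V\mid Y\text{ is not a subgraph, or }Y\cap A_{j(Y)}\ne\emptyset\}.
\]
Membership can be tested in polynomial time, and $V\in\F_G$.
The definition implies that
\begin{equation}
\label{eq:star}
\text{if }Y\notin\F_G\text{ meets each of }A_1,\ldots,A_i,\text{ then }i<N\text{ and }Y_{\le i}\text{ is an }i\text{-clique.}
\end{equation}

\begin{lemma}
\label{lem:order2}
The family $\F_G$ has order at most $2$.
\end{lemma}
\begin{proof}
Suppose that $\F_G$ isolates a cube with blocks $B_1,B_2,B_3$.
Let $Y$ be the member of $\F_G$ in the cube, and let $j:=j(Y)$.
The sets $Y^a:=Y\triangle B_a$ for $a=1,2,3$ are outside $\F_G$, so they are subgraphs.
Since $Y$ is the union or the intersection of $Y^1$ and $Y^2$, it is a subgraph too.
Hence $Y$ meets each of $A_1,\ldots,A_j$.

Assume first that $Y$ is the smallest set of the cube.
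By \eqref{eq:star}, $j<N$ and both $Y^1_{\le j}$ and $Y^2_{\le j}$ are $j$-cliques.
They contain the vertices of $Y_{\le j}$, so they coincide.
Thus $Y_{\le j}$ is a $j$-clique, contrary to the maximality of $j$.

Now assume that $Y$ is the largest set.
A block that contains a vertex also contains all edges of $Y$ at that vertex.
So no edge of $Y$ joins vertices in different blocks.
The vertex set $Q$ of the clique $Y_{\le j-1}$ therefore meets at most one block, and we may assume that it misses $B_2$ and $B_3$.
By \eqref{eq:star},
\begin{equation}
\label{eq:dagger}
\text{if }B_a\cap Q=\emptyset\text{ and }Y^a\text{ meets }A_j,\text{ then }j<N\text{ and }Y^a_{\le j}\text{ is a }j\text{-clique.}
\end{equation}
Each vertex of $Y\cap A_j$ lies in $Y^2$ or $Y^3$.
Hence $j<N$, and each such vertex is joined in $Y$ to all of $Q$.
By the maximality of $j$, the set $Y_{\le j}$ is not a $j$-clique, so $Y\cap A_j$ contains two vertices $w$ and $w'$.
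By \eqref{eq:dagger}, neither $Y^2$ nor $Y^3$ contains both, so we may assume that $w\in B_2$ and $w'\in B_3$.
Since $w$ is joined to all of $Q$, the block $B_1$ misses $Q$.
But $Y^1$ contains both $w$ and $w'$, which contradicts \eqref{eq:dagger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $b_i:=(2n+1)^{N-i}$ for $i\in[N]$, and let $b_{N+1}:=0$.
Give each vertex of level $i$ the weight $ib_i$, and each edge of level $i$ the weight $-b_i$.
Let $f(Y)$ be the total weight of $Y$, plus $(2n+1)b_1$ for each pair of an edge in $Y$ and an end of it outside $Y$.
This is a modular function plus a directed cut function, and its coefficients have polynomially many bits.
Every $N$-clique belongs to $\F_G$ and has value $\tau:=b_1+\cdots+b_N\le nb_1$.

We claim that every other $Y\in\F_G$ has $f(Y)\ge\tau+1$.
If $Y$ is not a subgraph, then $f(Y)\ge(2n+1)b_1-nb_1\ge\tau+1$.
Otherwise, let $j:=j(Y)$, and note that $Y_{\le j}$ is not a $j$-clique.
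At level $j$, the set $Y$ has $x\ge1$ vertices and $y\le x(j-1)$ edges, and $(x,y)\ne(1,j-1)$.
So level $j$ contributes $(jx-y)b_j\ge2b_j$.
The lower levels contribute $b_1+\cdots+b_{j-1}$, and the higher levels contribute at least $-nb_{j+1}$.
Hence
\[
f(Y)-\tau\ge b_j-nb_{j+1}-\sum_{i>j}b_i\ge b_j-2nb_{j+1}\ge1 .
\]
Thus $\opt(f)=\tau$ if and only if $G$ has a clique that meets every $A_i$.
Deciding this is NP-complete, and the first statement follows from Lemma~\ref{lem:order2}.

For the second statement, let $G$ be the complete $N$-partite graph with parts of size two.
Then $n=2N^2$, and there are $2^N$ $N$-cliques, all of the same cardinality.
They are therefore exactly the minimizers over $\F_G$ of the nonnegative function $f_0:=3n^2(f+nb_1)+s$.
Obtain $g$ by decreasing $f_0$ by one at a uniformly random $N$-clique.
Then $g$ is nonnegative, and it is submodular by Lemma~\ref{lem:slack}.
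This is a $(1,2^N)$-hiding scheme, and Theorem~\ref{thm:query}(a) applies.
\end{proof}

\section{Applications}
\label{sec:app}
We first use Theorem~\ref{thm:query} to show that finding an optimal solution is no harder than verifying a lower bound on the optimal value.

\begin{corollary}
\label{cor:equivalence}
For each $n$, let $\F_n$ be a nonempty family on $n$ elements.
Consider submodular functions with values in $\{0,1,\ldots,W\}$, and let ``polynomial'' mean polynomial in $n$ and $W$.
The following are equivalent.
\begin{enumerate}
\item[(i)] A minimizer over $\F_n$ can be found with polynomially many queries.
\item[(ii)] The value $\opt(f)$ can be computed with polynomially many queries.
\item[(iii)] Given a full description of $f_0$, polynomially many queries to $f$ distinguish the case $f=f_0$ from the case $\opt(f)<\opt(f_0)$.
\item[(iv)] There is a polynomial bound on $q$ over all $W$-bounded $(1,q)$-hiding schemes for $\F_n$.
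\end{enumerate}
\end{corollary}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, and (iv)$\Rightarrow$(i) is Theorem~\ref{thm:query}(c).
For (iii)$\Rightarrow$(iv), consider a test with $t$ queries and a $(1,q)$-hiding scheme.
The test accepts $f_0$ with probability at least $2/3$, so it accepts $g$ with probability at least $2/3-t/q$.
This is at most $1/3$, and hence $q\le3t$.
\end{proof}

Condition (iii) holds if, for every $f_0$, the values on some polynomially many sets force $\opt(f)\ge\opt(f_0)$.
So a min-max theorem whose certificates involve polynomially many values of the function automatically gives an algorithm with $\mathrm{poly}(n,W)$ queries.
This is so even if no method for finding the certificates is known.

To apply Theorem~\ref{thm:algorithm}, we show that bounded order survives the usual ways of combining constraints.

\begin{lemma}
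\label{lem:closure}
Minors, arbitrary unions, and projections $\{X\cap V'\mid X\in\F\}$ of families of order at most $k$ have order at most $k$.
The intersection of $c$ families of order at most $k$ has order bounded by a function of $c$ and $k$.
\end{lemma}
\begin{proof}
A cube isolated by a minor of $\F$ corresponds to a cube of the same dimension isolated by $\F$.
No block can become empty, since the cube would then have two feasible sets.
A cube isolated by a union is isolated by any of the families that contains its feasible set.
A cube isolated by a projection lifts to a cube isolated by $\F$: add the elements outside $V'$ of a member of $\F$ that projects to the feasible set.

Now suppose that $\F_1\cap\cdots\cap\F_c$ isolates a $d$-cube with feasible set $X$.
Color each nonempty $I\subseteq[d]$ by an index $a$ such that $X\triangle\bigcup_{i\in I}B_i\notin\F_a$.
By the finite unions theorem \cite{grs}, if $d$ is large in terms of $c$ and $k$, there are disjoint nonempty sets $I_1,\ldots,I_{k+1}\subseteq[d]$ all of whose nonempty unions have the same color $a$.
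Then $\F_a$ isolates a $(k+1)$-cube, a contradiction.
\end{proof}

A polynomial congruence modulo $m$ is the intersection of $m-1$ inequations.
Hence Examples~\ref{ex:parity}--\ref{ex:poly} and Lemma~\ref{lem:closure} give the following.

\begin{corollary}
\label{cor:ptas}
Let $\F$ be a nonempty intersection of a constant number of families, given by a membership oracle.
Suppose that each of them is a parity family or the complement of a $k$-hierarchical lattice, or is defined by a polynomial inequation of constant degree over an abelian group or by a polynomial congruence of constant degree and modulus.
Here $k$ is a constant.
Then minimizing a nonnegative submodular function over $\F$ has a polynomial-time approximation scheme.
Polynomially bounded integer submodular functions can be minimized exactly over $\F$ in $n^{O(\log n)}$ time.
The same holds for unions and projections of such families, given membership oracles for them.
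\end{corollary}

For minimum cuts in undirected graphs under a congruency constraint of any constant modulus, a randomized approximation scheme is due to N\"agele and Zenklusen \cite{nz}.
Corollary~\ref{cor:ptas} is deterministic and applies to all nonnegative submodular functions.
It does not use the set systems of \cite{nsz}, so it is unaffected by the obstruction that Brakensiek, Gopi, and Guruswami \cite{bgg} found for composite moduli.
It does not give the exact polynomial-time algorithms asked for in \cite{nsz}.
By Theorem~\ref{thm:hard}, such algorithms must use more about the family than its order.

\begin{remark}
Our results have two limitations.
First, Theorem~\ref{thm:query} bounds queries and not running time, and its bounds are polynomial in $1/\varepsilon$ and $W$.
We do not know whether the absence of $(1,q)$-hiding schemes implies a bound that is polynomial in $n$, $q$, and $\log W$.
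Second, the instances of Theorem~\ref{thm:hard} have exponentially large values.
They leave open whether every family of bounded order admits a fully polynomial-time approximation scheme.
\end{remark}

\end{document}
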